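\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterlemma}{Lemma}
\renewcommand{\theletterlemma}{\Alph{letterlemma}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\Hol}{\mathcal{H}(\mathbb{D})}
\newcommand{\om}{\omega}
\newcommand{\whw}{\widehat{\omega}}
\newcommand{\whv}{\widehat{\nu}}
\newcommand{\whm}{\widehat{\mu}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[Ces\`aro operator induced by a Bergman kernel: a short proof]
{A short proof of the boundedness criteria for the Ces\`aro operator
induced by a Bergman kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive Borel measure $\mu$ on $[0,1)$ and the Bergman kernel $B^\om$ of a
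radial doubling weight $\om$ define the operator
\[
 C_{\mu,\om}(f)(z)=\int_0^1 f(tz)B^\om_t(z)\,d\mu(t),\quad z\in\D.
\]
Blasco and Pennanen determined, for all $0<p,q<\infty$, when it is bounded from
$H^p$ to $H^q$ and from $A^p_\nu$ to $A^q_\nu$. We prove both theorems, with all
their equivalent conditions and norm estimates, by a single elementary argument.
The only substantial result used without proof is the Hardy--Littlewood maximal
theorem. The argument also removes the reverse doubling hypothesis on $\nu$.
\end{abstract}

\maketitle

\section{Introduction}

Ces\`aro summation replaces a sequence by its arithmetic means, and by Hardy's
inequality \cite{Hardy} this operation is bounded on $\ell^p$ for $1<p<\infty$.
Applied to Taylor coefficients, it becomes an operator on analytic functions,
whose theory is surveyed in \cite{Ross}. The purpose of this paper is to give a
short proof of two theorems of Blasco and Pennanen \cite{BP} on a generalization
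of this operator.

We write $\Hol$ for the analytic functions on the unit disc $\D$, and set
\[
 M_p^p(r,f)=\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^p\,d\theta,
 \qquad M_\infty(r,f)=\max_{|z|=r}|f(z)|.
\]
A function $f\in\Hol$ belongs to the Hardy space $H^p$ if
$\|f\|_{H^p}=\sup_{r<1}M_p(r,f)$ is finite. A radial weight is an integrable
function $\nu\ge0$ on $[0,1)$, extended to $\D$ by $\nu(z)=\nu(|z|)$. The Bergman
space $A^p_\nu$ is the analytic part of $L^p_\nu=L^p(\D,\nu\,dA)$. The tails and
moments of a weight $\nu$ and of a measure $\mu$ are
\[
 \whv(r)=\int_r^1\nu(t)\,dt,\quad \nu_x=\int_0^1t^x\nu(t)\,dt,\quad
 \whm(r)=\mu([r,1)),\quad \mu_x=\int_{[0,1)}t^x\,d\mu(t).
\]
As usual, the tails of all weights are assumed to be positive on $[0,1)$.

The classical Ces\`aro operator is the case $\sigma=1$, $d\mu(t)=dt$ of
\begin{equation}\label{Eq:Csigma}
 C_{\mu,\sigma}(f)(z)=\int_0^1\frac{f(tz)}{(1-tz)^\sigma}\,d\mu(t),
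 \quad \sigma>0.
\end{equation}
It is bounded on $H^p$ for all $0<p<\infty$, see
\cite{Andersen,Miao,Siskakis1,Siskakis2}. Galanopoulos, Girela and Merch\'an
\cite{GGM} showed that $C_{\mu,1}$ is bounded on $H^p$, $1\le p<\infty$, exactly
when $\whm(r)=O(1-r)$. On Bergman and mixed norm spaces with standard weights,
$C_{\mu,\sigma}$ was studied in \cite{BlascoMas,GSZ}, and Pan, Tong and Yang
\cite{PTYang} treated all pairs of exponents for standard Bergman spaces of the
ball. Doubling weights appear in the work of Pan, Tong and Yuan \cite{PTYuan} on
average radial integrability spaces.

A radial weight $\om$ is doubling, written $\om\in\DD$, if
$\whw(r)\le C\whw(\frac{1+r}2)$ for some $C$ and all $0\le r<1$. The reproducing
kernel of $A^2_\om$ is $B^\om_a(z)=B^\om(\overline az)$, where
\[
 B^\om(z)=\sum_{n=0}^\infty\frac{z^n}{2\om_{2n+1}}.
\]
The operator introduced in \cite{BP} and its fundamental function are
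\begin{equation}\label{Eq:C}
\begin{split}
 C_{\mu,\om}(f)(z)&=\int_{[0,1)}f(tz)B^\om(tz)\,d\mu(t),\\
 F_{\mu,\om}(z)&=C_{\mu,\om}(1)(z)=\sum_{n=0}^\infty\frac{\mu_n}{2\om_{2n+1}}z^n.
\end{split}
\end{equation}
Here $\mu$ belongs to the set $M^+([0,1))$ of finite positive Borel measures on
$[0,1)$. Finiteness is no restriction: without it $C_{\mu,\om}(1)$ is undefined
and all the conditions below fail.

The statements involve two fractional derivatives. For $\sigma>0$, the operator
$D^\sigma$ divides the $n$th Taylor coefficient by
$\sigma\int_0^1r^{2n+1}(1-r^2)^{\sigma-1}\,dr$, which is comparable to
$(n+1)^{-\sigma}$. For $\delta\ge0$, the operator $D^{\nu^\delta}$ divides it by
$\nu_{2n+1}^\delta$. The Korenblum space $X_\beta\subset\Hol$ is defined by the
norm $\|f\|_{X_\beta}=\sup_{r<1}(1-r)^\beta M_\infty(r,f)$. We write
$A\lesssim B$ if $A\le CB$ with $C$ depending only on the weights and the fixed
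parameters, and never on $\mu$ or $f$. If also $B\lesssim A$, we write
$A\asymp B$.

The first result is \cite[Theorem 1]{BP}.

\begin{theorem}\label{Thm:Hardy}
Let $0<p,q<\infty$, $\delta=\frac1p-\frac1q$, $\om\in\DD$ and
$\mu\in M^+([0,1))$.
\begin{enumerate}
\item[\textup{(i)}] For $p\le q$ and any $\beta>0$, the following are equivalent:
 \begin{enumerate}
 \item[\textup{(a)}] $C_{\mu,\om}:H^p\to H^q$ is bounded;
 \item[\textup{(b)}] $\displaystyle
   \cT=\sup_{0\le r<1}\frac{\whm(r)}{\whw(r)(1-r)^{1+\delta}}<\infty$;
 \item[\textup{(c)}] $\displaystyle
   \cM=\sup_{n\ge0}\frac{\mu_n(n+1)^{1+\delta}}{\om_n}<\infty$;
 \item[\textup{(d)}] $G=D^{\beta+\delta}F_{\mu,\om}\in X_\beta$.
 \end{enumerate}
 In addition,
 $\|C_{\mu,\om}\|_{H^p\to H^q}\asymp\cT\asymp\cM\asymp\|G\|_{X_\beta}$.
\item[\textup{(ii)}] For $q<p$ and $s=\frac{pq}{p-q}$, the following are
 equivalent:
 \begin{enumerate}
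 \item[\textup{(a)}] $C_{\mu,\om}:H^p\to H^q$ is bounded;
 \item[\textup{(b)}] $\displaystyle
   \cT^s=\int_0^1\left(\frac{\whm(r)}{\whw(r)(1-r)}\right)^sdr
   +\whm(0)^s<\infty$;
 \item[\textup{(c)}] $\displaystyle
   \cM^s=\sum_{n=0}^\infty\left(\frac{\mu_n(n+1)}{\om_n}\right)^s
   \frac1{(n+1)^2}<\infty$;
 \item[\textup{(d)}] $F_{\mu,\om}\in H^s$.
 \end{enumerate}
 In addition,
 $\|C_{\mu,\om}\|_{H^p\to H^q}\asymp\cT\asymp\cM\asymp\|F_{\mu,\om}\|_{H^s}$.
\end{enumerate}
\end{theorem}

The second is \cite[Theorem 2]{BP} under a weaker hypothesis. There $\nu$ is also
required to satisfy a reverse doubling condition, which is dispensed with in
\cite{BP} only when $p=q$ or $p\le q\le1$.

\begin{theorem}\label{Thm:Bergman}
Let $0<p,q<\infty$, $\delta=\frac1p-\frac1q$, $\om,\nu\in\DD$ and
$\mu\in M^+([0,1))$.
\begin{enumerate}
\item[\textup{(i)}] For $p\le q$ and any $\beta>0$, the following are equivalent:
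 \begin{enumerate}
 \item[\textup{(a)}] $C_{\mu,\om}:A^p_\nu\to A^q_\nu$ is bounded;
 \item[\textup{(b)}] $\displaystyle
   \cT=\sup_{0\le r<1}
   \frac{\whm(r)}{\whw(r)\whv(r)^\delta(1-r)^{1+\delta}}<\infty$;
 \item[\textup{(c)}] $\displaystyle
   \cM=\sup_{n\ge0}\frac{\mu_n(n+1)^{1+\delta}}{\om_n\nu_n^\delta}<\infty$;
 \item[\textup{(d)}] $G=D^{\beta+\delta}D^{\nu^\delta}F_{\mu,\om}\in X_\beta$.
 \end{enumerate}
 In addition,
 $\|C_{\mu,\om}\|_{A^p_\nu\to A^q_\nu}\asymp\cT\asymp\cM\asymp\|G\|_{X_\beta}$.
\item[\textup{(ii)}] For $q<p$ and $s=\frac{pq}{p-q}$, the following are
 equivalent:
 \begin{enumerate}
 \item[\textup{(a)}] $C_{\mu,\om}:A^p_\nu\to A^q_\nu$ is bounded;
 \item[\textup{(b)}] $\displaystyle
   \cT^s=\int_0^1\left(\frac{\whm(r)}{\whw(r)(1-r)}\right)^s\whv(r)\,dr
   +\whm(0)^s<\infty$;
 \item[\textup{(c)}] $\displaystyle
   \cM^s=\sum_{n=0}^\infty\left(\frac{\mu_n(n+1)}{\om_n}\right)^s
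   \frac{\nu_n}{(n+1)^2}<\infty$;
 \item[\textup{(d)}] $F_{\mu,\om}\in A^s_\nu$.
 \end{enumerate}
 In addition, $\|C_{\mu,\om}\|_{A^p_\nu\to A^q_\nu}
 \asymp\cT\asymp\cM\asymp\|F_{\mu,\om}\|_{A^s_\nu}$.
\end{enumerate}
\end{theorem}

In \cite{BP} the two theorems are proved separately, each in three ranges of
exponents. The Hardy case uses an integral operator of Andersen, tent spaces and
Khinchine's inequality. The Bergman case uses smooth block decompositions,
Littlewood--Paley inequalities for fractional derivatives, Carleson measures,
Marcinkiewicz interpolation and an atomic decomposition. Both cases quote
pointwise and $L^p$-estimates for $B^\om$ from \cite{PR2016,PRWW}. Of these tools
we keep only the pointwise estimate, and we include its proof.

Our argument is as follows. Given $z$, we cut the integral in \eqref{Eq:C} where
$1-t\approx|1-z|$. On the inner part we replace $|f(tz)|$ by $M_\infty(t,f)$. The
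resulting bound depends on $z$ only through $|1-z|$, so its norm is controlled by
a discrete Hardy inequality, for all $p$ and $q$ at once. On the outer part the
kernel has a bound independent of $t$, and the radial maximal function suffices.
For the converse we test on polynomials with nonnegative coefficients. These have
no cancellation on $[0,1)$, so random signs are not needed.

Several ingredients come from earlier work. Combining a dyadic partition of the
radius with a maximal function is a classical device of Hardy and Littlewood. The
closest precedent for our pointwise bound is \cite[Section 2.2]{PTYuan}, where the
integral \eqref{Eq:Csigma} is cut at $1-t\approx1-|z|$. That argument keeps the
same exponents in the domain and the target, and relies on reverse doubling. The
cut at $|1-z|$ is used in \cite{BP} to estimate $F_{\mu,\om}$. From \cite{BP} we
also take the factorization $|f|=|f|^{p/q}|f|^{1-p/q}$, the use of H\"older's
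inequality with the radial maximal function when $q<p$, the restriction to $[0,1)$
in lower estimates, and the treatment of condition (i)(d). Reductions to diagonal
operators from $\ell^p$ to $\ell^q$ occur in \cite{BP,Shi}. The results of
\cite{BP} on two different weights and on other spaces are not discussed here.

Section~\ref{Sec:Prelim} contains the auxiliary estimates and the testing
argument. Both theorems are proved in Section~\ref{Sec:Proof}, and
Section~\ref{Sec:Other} carries the proof over to $C_{\mu,\sigma}$.

\section{Preliminaries}\label{Sec:Prelim}

Known results are labelled by letters, and all of them except
Lemma~\ref{Lem:HL} are proved here. We often use that
$(\frac{x}{x+1})^x\ge e^{-1}$ for $x\ge0$, where $0^0=1$. The first lemma is part
of \cite[Lemma 2.1]{Pelaez}.

\begin{letterlemma}\label{Lem:Doubling}
If $\om\in\DD$, then there is $\alpha>0$ such that
\[
 \whw(r)\lesssim\left(\frac{1-r}{1-t}\right)^\alpha\whw(t),\quad 0\le r\le t<1,
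 \qquad\text{and}\qquad
 \om_x\asymp\whw\left(\frac{x}{x+1}\right),\quad x\ge0.
\]
In particular, $\om_y\le\om_x\lesssim(\frac{y+1}{x+1})^\alpha\om_y$ for
$0\le x\le y$.
\end{letterlemma}

\begin{proof}
The first estimate follows by iterating the doubling condition. The second is
trivial for $x=0$, so let $x>0$ and $\rho=\frac x{x+1}$. Then
$\om_x\ge\rho^x\whw(\rho)\ge e^{-1}\whw(\rho)$. Since
$1-e^{-y/x}\le(1+y)(1-\rho)$ for $y\ge0$, Fubini's theorem and the first estimate
give
\[
 \om_x=\int_0^1xr^{x-1}\whw(r)\,dr=\int_0^\infty\whw(e^{-y/x})e^{-y}\,dy
 \lesssim\whw(\rho)\int_0^\infty(1+y)^\alpha e^{-y}\,dy.\qedhere
\]
\end{proof}

We treat the two scales of spaces together. For a Borel function $g$ on $\D$, put
\[
 \|g\|_p=\sup_{r<1}M_p(r,g)\quad\text{(Hardy case)},\qquad
 \|g\|_p=\|g\|_{L^p_\nu}\quad\text{(Bergman case)}.
\]
Both satisfy H\"older's inequality and the quasi-triangle inequality. \emph{In the
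Hardy case we set $\whv\equiv1$ and $\nu_x\equiv1$.} The conditions of
Theorem~\ref{Thm:Bergman} then turn into those of Theorem~\ref{Thm:Hardy}, and the
estimates of Lemma~\ref{Lem:Doubling} hold trivially for $\nu$. We fix one
$\alpha$ that works for both $\om$ and $\nu$. For integers $k\ge0$, let
\[
 t_k=1-2^{-k},\qquad v_k=2^{-k}\whv(t_k),\qquad \kappa_k=\frac{2^k}{\whw(t_k)}.
\]

The following is the maximal theorem of Hardy and Littlewood \cite{HL1930}, see
also \cite[Chapter II]{Garnett}.

\begin{letterlemma}\label{Lem:HL}
Let $0<p<\infty$ and
$\mathcal Nf(\theta)=\sup\{|f(z)|:|z-e^{i\theta}|<2(1-|z|)\}$. Then
$\int_0^{2\pi}\mathcal Nf(\theta)^p\,d\theta\lesssim\|f\|_{H^p}^p$ for all
$f\in H^p$.
\end{letterlemma}

We need two consequences. The second is a discrete weighted form of an inequality
from \cite{HL1932}, see \cite[Theorem 5.11]{Duren}.

\begin{letterlemma}\label{Lem:Max}
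Let $0<p<\infty$, $f\in\Hol$ and $f^*(z)=\sup_{0\le t<1}|f(tz)|$. Then
\[
 \|f^*\|_p\lesssim\|f\|_p\qquad\text{and}\qquad
 \sum_{k=0}^\infty v_kM_\infty^p(t_{k+1},f)\lesssim\|f\|_p^p.
\]
\end{letterlemma}

\begin{proof}
Lemma~\ref{Lem:HL}, applied to $f_r(z)=f(rz)$, gives
$M_p(r,f^*)\lesssim M_p(r,f)$, and the first estimate follows.

If $M_\infty(t,f)>\tau$, then $\mathcal Nf>\tau$ on an arc of length $2(1-t)$. The
set of such $t$ is empty or an interval ending at $1$, so its length is at most
the measure of $\{\mathcal Nf>\tau\}$. Integrating against $p\tau^{p-1}\,d\tau$,
we get $\int_0^1M_\infty^p(t,f)\,dt\lesssim\|f\|_{H^p}^p$. For $f_r$ this reads
$\int_0^rM_\infty^p(t,f)\,dt\lesssim rM_p^p(r,f)$, which in the Bergman case we
integrate against $\nu(r)\,dr$. In both cases,
\[
 \int_0^1M_\infty^p(t,f)\whv(t)\,dt\lesssim\|f\|_p^p.
\]
By doubling, the integral over $[t_{k+1},t_{k+2})$ is
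$\gtrsim v_kM_\infty^p(t_{k+1},f)$.
\end{proof}

The upper bound in the next lemma is due to Pennanen, R\"atty\"a, Wang and Wu
\cite[Theorem 1]{PRWW}, and another proof is given in \cite{LiWang}. We follow the
idea of \cite{PRWW}, with the summation by parts arranged as a one-step recursion.

\begin{letterlemma}\label{Lem:Kernel}
Let $\om\in\DD$. Then, uniformly in $k\ge0$,
\begin{enumerate}
\item[\textup{(i)}] $B^\om(x)\gtrsim\kappa_kx^{2^k-1}$ for $0\le x<1$;
\item[\textup{(ii)}] $|B^\om(z)|\lesssim\kappa_k$ for $z\in\D$ with
 $|1-z|\ge2^{-k-1}$.
\end{enumerate}
\end{letterlemma}

\begin{proof}
Let $N=2^k$ and $\lambda_n=1/(2\om_{2n+1})$. The sequence $\lambda_n$ increases,
and at least half of the indices $n<N$ satisfy $2n+1\ge N$. Hence
$\sum_{n<N}\lambda_n\asymp N/\om_N\asymp\kappa_k$ by Lemma~\ref{Lem:Doubling}.
This proves (i), and reduces (ii) to estimating the terms with $n\ge N$.

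Since $r^{x/2}|\log r|^l\lesssim x^{-l}$ on $(0,1)$, we have
$|\partial_x^l\om_x|\lesssim x^{-l}\om_{x/2}\lesssim x^{-l}\om_x$ for $x\ge1$ and
each fixed $l\ge0$. Applying the Leibniz rule to $\om_x\cdot\om_x^{-1}=1$, we
obtain $|\partial_x^l(\om_x^{-1})|\lesssim x^{-l}\om_x^{-1}$ by induction on $l$.
With $\Delta\lambda_n=\lambda_{n+1}-\lambda_n$, the mean value theorem now gives
\[
 |\Delta^l\lambda_n|\lesssim\frac1{n^l\om_n},\quad n\ge1.
\]
Put $S_l=\sum_{n\ge N}(\Delta^l\lambda_n)z^n$. We claim that
$|S_l|\lesssim N^{1-l}/\om_N$. For a fixed $l>\alpha+1$ this follows by summing
absolute values, because $1/\om_n\lesssim(n/N)^\alpha/\om_N$ for $n\ge N$. The
claim passes from $l+1$ to $l$, since $|1-z|\ge\frac1{2N}$ and
\[
 (1-z)S_l=(\Delta^l\lambda_N)z^N+zS_{l+1}.
\]
After finitely many steps we reach $|S_0|\lesssim N/\om_N\asymp\kappa_k$.
\end{proof}

Next we partition $\D$ into the sets
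\[
 E_j=\{z\in\D:2^{-j}\le|1-z|<2^{1-j}\},\quad j\ge0.
\]
The following form of the discrete Hardy inequality will bound both the operator
and the test functions. We write $x_+=\max\{x,0\}$.

\begin{lemma}\label{Lem:Hardy}
Let $0<p<\infty$, $\gamma\ge(\alpha+2)/p$ and $d_k\ge0$. If
$|g|\le\sum_{k\ge0}2^{-\gamma(k-j)_+}d_k$ on $E_j$ for every $j$, then
\[
 \|g\|_p^p\lesssim\sum_{k=0}^\infty v_kd_k^p.
\]
In particular, this holds if $|g|\le\sum_{k\le j}d_k$ on $E_j$ for every $j$.
\end{lemma}

\begin{proof}
If $re^{i\theta}\in E_j$, then $1-r<2^{1-j}$ and $|1-e^{i\theta}|<2^{2-j}$. Hence
$\|\chi_{E_j}\|_p^p\lesssim v_j$. Moreover,
\[
 v_j2^{-\gamma p(k-j)_+}\lesssim2^{-|j-k|}v_k.
\]
For $j\ge k$ this holds because $\whv$ is nonincreasing, and for $j<k$ because
$v_j\lesssim2^{(\alpha+1)(k-j)}v_k$. Finally, for any $u_k\ge0$,
\[
 \Big(\sum_ku_k\Big)^p
 \le\Big(\sum_k2^{-\frac{|j-k|}{2p}}\Big)^p\sup_k2^{\frac{|j-k|}2}u_k^p
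 \lesssim\sum_k2^{\frac{|j-k|}2}u_k^p.
\]
Together these give
\[
 \|g\|_p^p\lesssim\sum_jv_j\Big(\sum_k2^{-\gamma(k-j)_+}d_k\Big)^p
 \lesssim\sum_kv_kd_k^p\sum_j2^{-\frac{|j-k|}2}
 \lesssim\sum_kv_kd_k^p.\qedhere
\]
\end{proof}

From now on $p$, $q$, $\delta$ and $\mu$ are as in the theorems, and
$\|C_{\mu,\om}\|$ is the operator norm in question. We put $s=\infty$ if $p\le q$.
If $q<p$, then $s=\frac{pq}{p-q}=-1/\delta$. Fix an integer
$\gamma\ge(\alpha+2)/p$, let $n_k=(\gamma+1)(2^k-1)$, and define
\[
 b_k=\kappa_kv_k^{-\delta}\,\whm(t_k),\qquad
 c_k=\kappa_kv_k^{-\delta}\,\mu_{n_k},\qquad k\ge0.
\]
The sequence $c$ bounds the operator norm from below.

\begin{proposition}\label{Prop:Test}
We have $\|c\|_{\ell^s}\lesssim\|C_{\mu,\om}\|$.
\end{proposition}

\begin{proof}
For a finitely supported sequence $y_k\ge0$, set
\[
 f=\sum_ky_kv_k^{-1/p}P_k^\gamma,\qquad
 P_k(z)=\frac1{2^k}\sum_{n<2^k}z^n=\frac{1-z^{2^k}}{2^k(1-z)}.
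\]
On $E_j$ we have $|P_k|\le2\cdot2^{-(k-j)_+}$, so
$\|f\|_p\lesssim\|y\|_{\ell^p}$ by Lemma~\ref{Lem:Hardy}. For $0\le x<1$, all
terms of $f(x)$ are nonnegative and $P_k(x)\ge x^{2^k-1}$. Keeping only the $k$th
term and using Lemma~\ref{Lem:Kernel}(i), we get
\[
 f(x)B^\om(x)\gtrsim y_kv_k^{-1/p}\kappa_kx^{n_k}.
\]
Put $x=tt_k$ and integrate with respect to $\mu$. Since
$t_k^{n_k}\ge e^{-\gamma-1}$, this gives
$v_k^{1/q}C_{\mu,\om}(f)(t_k)\gtrsim c_ky_k$. By Lemma~\ref{Lem:Max} with exponent
$q$,
\[
 \|\{c_ky_k\}\|_{\ell^q}\lesssim\|C_{\mu,\om}(f)\|_q
 \lesssim\|C_{\mu,\om}\|\,\|y\|_{\ell^p}.
\]
If $p\le q$, let $y$ run through the unit coordinate vectors. If $q<p$, take
$y_k=c_k^{s/p}$ for $k\le K$, so that $(c_ky_k)^q=y_k^p=c_k^s$, and $y_k=0$ for
$k>K$. Then let $K\to\infty$.
\end{proof}

Conditions (b) and (c) of the theorems lie between the two sequences, for reasons
of monotonicity.

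\begin{lemma}\label{Lem:Chain}
We have $\|b\|_{\ell^s}\lesssim\cT\lesssim\cM\lesssim\|c\|_{\ell^s}$.
\end{lemma}

\begin{proof}
Let
\begin{equation}\label{Eq:phi}
 \Phi(r)=\frac{\whm(r)}{\whw(r)\whv(r)^\delta(1-r)^{1+\delta}},\qquad
 \varphi_n=\frac{\mu_n(n+1)^{1+\delta}}{\om_n\nu_n^\delta}.
\end{equation}
Then $b_k=\Phi(t_k)$, and in particular $b_0\asymp\whm(0)$. Both $\whm$ and
$\mu_n$ are nonincreasing, and $\whm(\frac n{n+1})\le e\mu_n$. Therefore
Lemma~\ref{Lem:Doubling} gives
\begin{align*}
 b_k&\lesssim\Phi(r) &&\text{for } t_{k-1}\le r<t_k,\ k\ge1,\\
 \Phi(r)&\lesssim\varphi_n &&\text{for } \tfrac n{n+1}\le r<\tfrac{n+1}{n+2},\\
 \varphi_n&\lesssim c_k &&\text{for } n_k\le n<n_{k+1},
\end{align*}
where in the last line $2^k\le n+1\le(\gamma+1)2^{k+1}$. If $s=\infty$, then
$\cT=\sup\Phi$ and $\cM=\sup\varphi_n$, and we are done. If $s<\infty$, then
$\delta s=-1$, so
\[
 \cT^s=\int_0^1\Phi(r)^s\frac{dr}{1-r}+\whm(0)^s,\qquad
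 \cM^s=\sum_{n=0}^\infty\frac{\varphi_n^s}{n+1}.
\]
With respect to $\frac{dr}{1-r}$, the interval in the first line has measure
$\log2$, and the one in the second line has measure at most $\frac1{n+1}$. Also
$\sum_{n_k\le n<n_{k+1}}\frac1{n+1}\le\gamma+1$. The three inequalities follow by
summation.
\end{proof}

\section{Proof of Theorems \ref{Thm:Hardy} and \ref{Thm:Bergman}}\label{Sec:Proof}

We will show that
\begin{equation}\label{Eq:Goal}
 \|C_{\mu,\om}\|\lesssim\|b\|_{\ell^s}.
\end{equation}
Together with Proposition~\ref{Prop:Test} and Lemma~\ref{Lem:Chain}, this yields
\begin{equation}\label{Eq:All}
 \|C_{\mu,\om}\|\asymp\|b\|_{\ell^s}\asymp\cT\asymp\cM\asymp\|c\|_{\ell^s},
\end{equation}
which settles (a), (b) and (c) in both parts of both theorems. Condition (d) is
dealt with at the end of each case.

Let $f\in\Hol$, and write $m_k=M_\infty(t_{k+1},f)$ and $a_k=\kappa_k\whm(t_k)$,
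so that $b_k=a_kv_k^{-\delta}$. For $z\in E_j$ and $0\le t<1$ we have
$1-t\le|1-tz|$, and hence
\[
 2^{-j}\le|1-z|\le|1-tz|+(1-t)\le2|1-tz|.
\]
By Lemma~\ref{Lem:Kernel}(ii), it follows that $|B^\om(tz)|\lesssim\kappa_k$ for
$t_k\le t<t_{k+1}$, and that $|B^\om(tz)|\lesssim\kappa_j$ for all $t$. Using the
first bound on $[0,t_j)$ and the second on $[t_j,1)$, we obtain
\begin{equation}\label{Eq:Key}
 |C_{\mu,\om}(f)(z)|
 \lesssim\sum_{k<j}a_km_k+\kappa_j\int_{[t_j,1)}|f(tz)|\,d\mu(t)
 =I_1(z)+I_2(z),\quad z\in E_j.
\end{equation}

For the first term, Lemmas~\ref{Lem:Hardy} and~\ref{Lem:Max} give
\[
 \|I_1\|_q\lesssim\|\{b_kv_k^{1/p}m_k\}\|_{\ell^q}
 \le\|b\|_{\ell^s}\|\{v_k^{1/p}m_k\}\|_{\ell^p}
 \lesssim\|b\|_{\ell^s}\|f\|_p.
\]
The middle step is the inclusion $\ell^p\subset\ell^q$ if $p\le q$, and H\"older's
inequality if $q<p$. To prove \eqref{Eq:Goal}, it remains to show that
$\|I_2\|_q\lesssim\|b\|_{\ell^s}$ when $\|f\|_p=1$.

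\subsection{Case $p\le q$}

Lemma~\ref{Lem:Max} gives $m_k\lesssim v_k^{-1/p}$. Thus, for $t_k\le t<t_{k+1}$,
\[
 |f(tz)|\le f^*(z)^{p/q}m_k^{1-p/q}\lesssim f^*(z)^{p/q}v_k^{-\delta}.
\]
Since $\kappa_{k+1}\ge2\kappa_k$, we get
\begin{equation}\label{Eq:Outer}
 I_2(z)\lesssim f^*(z)^{p/q}\sum_{k\ge j}\frac{\kappa_j}{\kappa_k}\,b_k
 \lesssim\|b\|_{\ell^\infty}f^*(z)^{p/q},\quad z\in E_j.
\end{equation}
Hence
$\|I_2\|_q\lesssim\|b\|_{\ell^\infty}\|f^*\|_p^{p/q}\lesssim\|b\|_{\ell^\infty}$,
and \eqref{Eq:All} is proved.

We turn to (d). By Lemma~\ref{Lem:Doubling}, the $n$th Taylor coefficient of $G$
is nonnegative and comparable to $\varphi_n(n+1)^{\beta-1}$, with $\varphi_n$ as
in \eqref{Eq:phi}. Therefore
\[
 M_\infty(r,G)\lesssim\cM\sum_{n=0}^\infty(n+1)^{\beta-1}r^n
 \asymp\frac{\cM}{(1-r)^\beta}.
\]
Conversely, let $N\ge0$ and $r=\frac N{N+1}$. For $N/2\le n\le N$ we have
$\varphi_n\gtrsim\varphi_N$ and $r^n\ge e^{-1}$. Summing over these $n$ gives
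$G(r)\gtrsim\varphi_N(N+1)^\beta=\varphi_N(1-r)^{-\beta}$. Hence
$\|G\|_{X_\beta}\asymp\cM$, and part (i) of both theorems follows.\qed

\subsection{Case $q<p$}

Define $h=\sum_{k\le j}a_k$ on $E_j$. Since $v_ka_k^s=b_k^s$,
Lemma~\ref{Lem:Hardy} with exponent $s$ gives $\|h\|_s\lesssim\|b\|_{\ell^s}$. On
$E_j$ we have $I_2\le a_jf^*\le hf^*$. By H\"older's inequality and
Lemma~\ref{Lem:Max},
\[
 \|I_2\|_q\le\|h\|_s\|f^*\|_p\lesssim\|b\|_{\ell^s},
\]
and \eqref{Eq:All} is proved.

For (d), apply \eqref{Eq:Key} to the constant function $1$. This gives
$|F_{\mu,\om}|\lesssim h$, so $\|F_{\mu,\om}\|_s\lesssim\|b\|_{\ell^s}$.
Conversely, Lemma~\ref{Lem:Kernel}(i) gives
\[
 F_{\mu,\om}(t_k)\gtrsim\kappa_k\mu_{2^k-1}\ge\kappa_k\mu_{n_k}=v_k^{-1/s}c_k,
\]
so $\|c\|_{\ell^s}\lesssim\|F_{\mu,\om}\|_s$ by Lemma~\ref{Lem:Max} with exponent
$s$. In view of \eqref{Eq:All}, part (ii) of both theorems follows.\qed

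\section{Other kernels}\label{Sec:Other}

The operators \eqref{Eq:Csigma} with $0<\sigma\le1$, among them the classical
Ces\`aro operator, are not of the form \eqref{Eq:C}. The corresponding criteria
are stated in \cite{BP} with the details left to the reader. The proof above
covers them as well.

\begin{theorem}
Let $\sigma>0$. Theorems~\ref{Thm:Hardy} and~\ref{Thm:Bergman} hold for
$C_{\mu,\sigma}$ if $\whw(r)$, $\om_n$ and $F_{\mu,\om}$ are replaced by
$(1-r)^{\sigma-1}$, $(n+1)^{1-\sigma}$ and $C_{\mu,\sigma}(1)$, respectively.
\end{theorem}

\begin{proof}
Now the kernel is $(1-z)^{-\sigma}$ and $\kappa_k=2^{k\sigma}$, so
Lemma~\ref{Lem:Kernel}(ii) is immediate. The Taylor coefficients of the kernel are
comparable to $(n+1)^{\sigma-1}$. This gives Lemma~\ref{Lem:Kernel}(i) and the
estimate for the coefficients of $G$. The comparisons of $\whw$ and $\om_n$ at
comparable scales are obvious for powers. The only other property of $\om$ that we
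used is $\sum_{k\ge j}\kappa_j/\kappa_k\lesssim1$ in \eqref{Eq:Outer}, and this
holds because $\sigma>0$.
\end{proof}

\end{document}
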